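\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ent}{\mathrm{Ent}}
\newcommand{\vare}{\varepsilon}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{On the classification of ancient Allen--Cahn flows with finite entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Allen--Cahn flow is the diffuse counterpart of mean curvature flow.
We classify its ancient solutions of finite entropy on the line, and its radial ancient solutions of finite entropy in every dimension. The entropy is an integer multiple $k$ of the entropy of one layer, and up to sign exactly one solution with this entropy vanishes at any $k$ prescribed positions.
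As an application, every ancient solution on the line, and every radial one, is a limit of these solutions.
\end{abstract}

\maketitle

\section{Introduction}

A function $u:\R^n\times J\to[-1,1]$, where $J$ is a time interval, is an \emph{Allen--Cahn flow} if
\begin{equation}\label{eq: AC}
u_t=\Delta u-W'(u)=\Delta u+u-u^3,\qquad W(u)=\tfrac14(1-u^2)^2 .
\end{equation}
On large scales its transition layers move by mean curvature \cite{Ilm}. We write $H(z)=\tanh(z/\sqrt2)$ and call the functions $\pm H(\cdot-a)$ \emph{kinks}. A flow is \emph{ancient} if $J$ is unbounded below. It then extends uniquely to all later times, so we take $J=\R$. The constants $0,\pm1$, the kinks and the periodic steady states are the simplest examples.

Let $\cS$ be the set of all ancient flows if $n=1$, and the set of all radial ancient flows if $n\ge2$. We regard $u\in\cS$ as a function $u(r,t)$ of $r\in I$, where $I=\R$ if $n=1$ and $I=[0,\infty)$ if $n\geq 2$. We give $\cS$ the topology of locally smooth convergence.

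Next we recall the entropy of a flow \cite{Sun}, which is modelled on that of Colding--Minicozzi \cite{CM}. For a function $h\ge0$ on $\R^n$, a center $x_0$ and a scale $\lambda>0$, put
\[
F_{x_0,\lambda}[h]=(4\pi\lambda)^{-\frac{n-1}{2}}\int_{\R^n}h\,\exp\Big(-\frac{|x-x_0|^2}{4\lambda}\Big)\,dx .
\]
With the energy density $e=\frac12|\nabla u|^2+W(u)$, the \emph{entropy} of $u$ is
\[
\ent[u]=\sup_{x_0,\lambda,t}F_{x_0,\lambda}[e(\cdot,t)] .
\]
It is finite exactly when the energy in balls of radius $R$ is at most $CR^{n-1}$, uniformly in space and time. For $n=1$ it is the supremum in time of the total energy. Note that $u\equiv0$ has infinite entropy. The entropy of a single layer is
\[
\sigma_1=\int_\R (H')^2=\tfrac{2\sqrt2}{3},\qquad \sigma_n=\sigma_1\,\lambda(\mathbb S^{n-1})\quad(n\ge2).
\]
Here $\lambda(\mathbb S^{n-1})$ is the supremum of the Gaussian areas of a round sphere over all centers and scales. It is the Gaussian area of the sphere of radius $\sqrt{2(n-1)}$ at center $0$ and scale $1$ \cite[Lemma 7.10]{CM}.

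Our main result lists all elements of $\cS$ with finite entropy.

\begin{theorem}\label{thm: main}
If $u\in\cS$ is nonconstant and has finite entropy, then $\ent[u]=k\sigma_n$ for an integer $k\ge1$, and $u(\cdot,t)$ has exactly $k$ zeros for all sufficiently negative $t$.

Conversely, let $r_1<\dots<r_k$ be any points in the interior of $I$. Up to sign, there is exactly one $u\in\cS$ with
\[
\ent[u]=k\sigma_n\qquad\text{and}\qquad u(r_1,0)=\dots=u(r_k,0)=0 .
\]
\end{theorem}

Thus every nonconstant solution of finite entropy in $\cS$ is a time translate of one of these. The points $r_j$ need not be far apart.

On the line, Chen--Guo--Ninomiya \cite{CGN} proved existence and uniqueness of the solution in which two layers come in from infinity and annihilate. Del Pino and Gkikas constructed ancient solutions with any number of layers, both on the line \cite{DG1} and as concentric shrinking spheres in $\R^n$ \cite{DG2}. Their constructions are perturbative near $t=-\infty$, and to our knowledge the classification has remained open. Fusco--Hale \cite{FH} and Carr--Pego \cite{CP} studied invariant manifolds parametrized by well separated layers on a bounded interval. Jendrej--Lawrie \cite{JL} parametrized kink clusters for the corresponding wave equation by the positions of well separated kinks. The analogue of Theorem~\ref{thm: main} for embedded curve shortening flows is due to Choi--Seo--Su--Zhao \cite{CSSZ26}. We do not treat non-radial solutions for $n\ge2$, and we do not compute the fine asymptotics found in \cite{DG1,DG2} for their examples.

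Our starting point is an idea of Su and Zhao \cite{SZ} for ancient curve shortening flows. They follow the local extrema of a squared distance function backward in time by Sturm's theory. They then count these extrema near $t=-\infty$, where the rough convergence theorem of \cite{CSSZ24} describes the curve, and obtain a bound in terms of the entropy that holds at every time. We follow the nodal domains of the difference of two flows in the same way. Rough convergence does not determine the sign of a small difference, so we do the counting by a parabolic form of Courant's nodal domain argument. On bounded intervals, related bounds for zero numbers on the unstable manifold of an equilibrium are classical \cite{Hen,Ang86,BF}.

The solutions of Theorem~\ref{thm: main} also govern those of infinite entropy.

\begin{corollary}\label{cor: main}\leavevmode
\begin{enumerate}
\item[$(a)$] The solutions of finite entropy are dense in $\cS$.
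\item[$(b)$] Let $k\ge0$ be an integer. A solution $u\in\cS$ has $\ent[u]\le k\sigma_n$ if and only if, for every other $v\in\cS$ and every $t$, the function $(u-v)(\cdot,t)$ has at most $k$ zeros.
\item[$(c)$] For $k\ge1$, the set $\{u\in\cS:\ent[u]=k\sigma_n\}$ has two components, each homeomorphic to $\R^k$.
\end{enumerate}
\end{corollary}

Part $(a)$ is an Allen--Cahn counterpart of a conjecture of Hamel and Nadirashvili \cite{HN}, according to which every entire solution of the Fisher--KPP equation is a limit of superpositions of travelling waves. We make no claim about that equation.

The sections are arranged as follows. Section 2 contains Sturm's theory, the monotonicity formula, and a rough convergence theorem for \eqref{eq: AC} (Theorem~\ref{thm: rough}). In Section 3.1 we show that two solutions with $k$ layers and the same orientation meet at most $k-1$ times (Proposition~\ref{prop: count}). This is the central step, and it gives uniqueness. In Section 3.2 we construct solutions with prescribed values at $k$ points (Proposition~\ref{prop: interpolation}) and finish the proof of Theorem~\ref{thm: main}. Section 4 proves Corollary~\ref{cor: main}. The appendix proves the standard estimates of Section 2.2 in the form we use.

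\section{Preliminaries}

By interior estimates, all derivatives of ancient flows are bounded by universal constants. In particular $\cS$ is compact. By the strong maximum principle, either $u\equiv\pm1$ or $|u|<1$.

\subsection{Sturm's theory}
Let $u,v$ be flows on a time interval $J$, radial if $n\ge2$. We assume that $J=\R$, or that $J$ has an initial time at which both flows are Lipschitz. The difference $w=u-v$ satisfies
\begin{equation}\label{eq: linear}
w_t=\Delta w-Vw,\qquad V=u^2+uv+v^2-1\ge-1 .
\end{equation}
We write
\[
Q_t(f)=\int_{\R^n}\big(|\nabla f|^2+V(\cdot,t)f^2\big)\,dx .
\]
Let $S(w,t)$ be the number of sign changes of $w(\cdot,t)$ on $I$. Let $Z(w,t)$ be its number of zeros, counted with multiplicity. When $n\ge2$, a zero at $r=0$ is counted once.

\begin{lemma}[backward continuation of nodal domains]\label{lem: nodal}
Suppose that $w(\cdot,t_0)$ is nonzero with alternating signs at $p_0<\dots<p_k$. Let $\Omega_i$ be the component of $\{w\ne0,\ t\le t_0\}\subset I\times J$ containing $(p_i,t_0)$. For $\vare>0$ put
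\[
f_i=e^{-\vare|x|}\,|w|\,1_{\Omega_i},\qquad m_i(t)=\int_{\R^n}f_i(\cdot,t)^2\,dx .
\]
Then the $\Omega_i$ are pairwise disjoint, $m_i(t)>0$ for all $t\le t_0$ in $J$, and for almost every such $t$
\begin{equation}\label{eq: mass}
m_i'=-2Q_t(f_i)+2\vare^2m_i .
\end{equation}
\end{lemma}

\begin{proof}
Since $w$ vanishes on the relative boundary of $\Omega_i$, the function $w1_{\Omega_i}$ is continuous, and it is Lipschitz away from the initial time. Almost everywhere, its derivatives are those of $w$ on $\Omega_i$ and zero elsewhere. Multiplying \eqref{eq: linear} by $e^{-2\vare|x|}w1_{\Omega_i}$ and integrating by parts gives \eqref{eq: mass}.

Hence $m_i'\le2(1+\vare^2)m_i$. As $m_i(t_0)>0$, the function $m_i$ is positive at all earlier times. So $\Omega_i$ contains a path from $(p_i,t_0)$ to every earlier time slice.

Suppose that $\Omega_i=\Omega_j$ with $i<j$. Then $j\ge i+2$, and a path in $\Omega_i$ joins $(p_i,t_0)$ to $(p_j,t_0)$. The set $\Omega_{i+1}$ has the opposite sign, so it is enclosed between this path and the line $t=t_0$. It therefore misses some earlier slice, which is a contradiction.
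\end{proof}

\begin{proposition}[Sturm's theory, cf.\ \cite{Ang88}]\label{prop: Sturm}
If $w\not\equiv0$ and $t_1<t_2$ belong to $J$, then
\[
S(w,t_2)\le Z(w,t_2)\le S(w,t_1).
\]
\end{proposition}

\begin{proof}
The first inequality is clear. The paths in Lemma~\ref{lem: nodal} are disjoint, so they reach any earlier slice in the same order. Thus $S(w,\cdot)$ is non-increasing.

By Poon's unique continuation theorem \cite{Poon}, a bounded solution of \eqref{eq: linear} on $\R^n$ that vanishes to infinite order at one point vanishes at all earlier times. It then vanishes identically. By \eqref{eq: linear}, infinite order in space implies infinite order in space and time. Hence every zero of $w(\cdot,t_2)$ has finite order.

Let $r_0$ be a zero of order $m$ in the interior of $I$. By \eqref{eq: linear} and Taylor's theorem, $\delta^{-m}w(r_0+\delta y,t_2-\delta^2)$ converges as $\delta\to0$ to a nonzero multiple of the $m$-th Hermite polynomial in $y/2$. This polynomial has $m$ simple real zeros. So $w$ has $m$ sign changes near $r_0$ shortly before $t_2$.

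If $n\ge2$ and $w(0,t_2)=0$, then $w(\cdot,t_2)$ has one sign on a small interval $(0,\delta]$. By the strong maximum principle, $w$ takes the other sign in $[0,\delta)$ at all times shortly before $t_2$. This gives one more sign change. The second inequality follows.
\end{proof}

\subsection{The gradient estimate and the monotonicity formula}
Let $P=\frac12|\nabla u|^2-W(u)$. If $|u|<1$, the inequality $P\le0$ says that $H^{-1}(u)$ is $1$-Lipschitz in space. For $t<t_0$ put
\[
\Phi(x,t)=\big(4\pi(t_0-t)\big)^{-\frac{n-1}2}\exp\Big(-\frac{|x-x_0|^2}{4(t_0-t)}\Big).
\]

\begin{proposition}[\cite{Mod,BG,Ilm}]\label{prop: monotonicity}\leavevmode
\begin{enumerate}
\item[$(a)$] Every ancient flow satisfies $P\le0$ and
\begin{equation}\label{eq: monotonicity}
\frac{d}{dt}\int e\,\Phi\,dx=-\int\Big[\Big(u_t-\frac{(x-x_0)\cdot\nabla u}{2(t_0-t)}\Big)^2+\frac{|P|}{2(t_0-t)}\Big]\Phi\,dx .
\end{equation}
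\item[$(b)$] If a flow starts at time $t_1$ from $H(z)$, where $z$ is $1$-Lipschitz, then for $t>t_1$
\[
F_{x_0,\lambda}[e(\cdot,t)]\le F_{x_0,\lambda+t-t_1}[H'(z)^2].
\]
\end{enumerate}
\end{proposition}

\subsection{Structure theorem for flows with finite entropy}
Fix a nonconstant $u\in\cS$ with $\Lambda=\ent[u]<\infty$.

First let $n\ge2$, and set
\[
y=\frac{r}{\sqrt{|t|}},\qquad y_*=\sqrt{2(n-1)},\qquad g=u_t-\frac{r\,u_r}{2|t|}.
\]
For a compact set $K\subset(0,\infty)$, let $\int_K\cdots dr$ denote the integral over $\{r:y\in K\}$. Take $(x_0,t_0)=(0,0)$. On this set $r^{n-1}\Phi$ is comparable to $1$, so the entropy bound and \eqref{eq: monotonicity} give
\begin{equation}\label{eq: dissipation}
\sup_{t\le-1}\int_Ke\,dr<\infty,\qquad\int_{-\infty}^{-1}\int_K\Big(g^2+\frac{|P|}{|t|}\Big)dr\,dt<\infty .
\end{equation}

\begin{lemma}[location of the interface]\label{lem: location}
Let $n\ge2$ and $\delta>0$. If $t_\nu\to-\infty$ and $|u(x_\nu,t_\nu)|\le1-\delta$, then $|x_\nu|/\sqrt{|t_\nu|}\to y_*$.
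\end{lemma}

\begin{proof}
We first show that for every compact $K\subset(0,\infty)\setminus\{y_*\}$,
\begin{equation}\label{eq: average}
\lim_{T\to\infty}\frac1T\int_{-2T}^{-T}\int_Ke\,dr\,dt=0 .
\end{equation}
Multiplying \eqref{eq: AC} by $u_r$ gives $u_tu_r=P_r+\frac{n-1}{r}u_r^2$, that is,
\[
\Big(\frac y2-\frac{n-1}y\Big)u_r^2=\sqrt{|t|}\,(P_r-gu_r).
\]
Choose $\chi\in C_c^\infty(0,\infty)$ such that $\chi(y)(\frac y2-\frac{n-1}y)$ is nonnegative, and at least $1$ on $K$. Let $K'=\operatorname{supp}\chi$. Multiplying by $\chi(y)$ and integrating in $r$, we get
\[
\int_Ku_r^2\,dr\le C\int_{K'}|P|\,dr+C\sqrt{|t|}\int_{K'}|g|\,|u_r|\,dr .
\]
By \eqref{eq: dissipation} and the Cauchy--Schwarz inequality, the average of the right side over $[-2T,-T]$ tends to zero. Since $e=u_r^2-P$, this proves \eqref{eq: average}.

Now suppose that the lemma fails, and put $\ell_\nu^2=|x_\nu|^2+|t_\nu|$. Along a subsequence, $(x_\nu/\ell_\nu,t_\nu/\ell_\nu^2)$ converges to a point outside the closed set $\Sigma=\{|x|=y_*\sqrt{|t|},\ t\le0\}$.

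The gradient bound gives $F_{x_\nu,1}[e(\cdot,t_\nu)]\ge\eta$ for some $\eta=\eta(\delta,n)>0$. By \eqref{eq: monotonicity},
\[
F_{x_\nu,1+\tau}[e(\cdot,t_\nu-\tau)]\ge\eta\qquad\text{for all }\tau\ge0 .
\]
Comparison with $F_{x_\nu,2(1+\tau)}$ shows that the points with $|x-x_\nu|>L\sqrt{1+\tau}$ contribute at most $C\Lambda e^{-L^2/8}$. Hence, for a fixed large $L$,
\[
\int_{B(x_\nu,L\sqrt{1+\tau})}e(\cdot,t_\nu-\tau)\,dx\ge\tfrac{\eta}{2}\,\tau^{\frac{n-1}2}.
\]
Take $\tau\in[a\ell_\nu^2,2a\ell_\nu^2]$, where $a>0$ is so small that these balls, after parabolic rescaling by $\ell_\nu$, stay a definite distance from $\Sigma$. The ball $B(0,b\ell_\nu)$ carries energy at most $C\Lambda(b\ell_\nu)^{n-1}$. For small $b>0$ we may therefore remove it and keep half of the lower bound.

What remains lies in $\{y\in K\}$ for a fixed compact $K\subset(0,\infty)\setminus\{y_*\}$. So $\int_Ke\,dr\ge c>0$ throughout a time interval of length $a\ell_\nu^2$ contained in $[-(1+2a)\ell_\nu^2,-a\ell_\nu^2]$. This contradicts \eqref{eq: average}.
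\end{proof}

We return to general $n\ge1$. When $n\geq 2$ we extend $u$ evenly in $r$.

\begin{theorem}[rough convergence]\label{thm: rough}
Let $u\in\cS$ be nonconstant with finite entropy.
\begin{enumerate}
\item[$(a)$] If $t_\nu\to-\infty$ and $r_\nu\in I$, then a subsequence of $u(r_\nu+\cdot\,,t_\nu)$ converges locally smoothly to $\pm1$ or to a kink. If $n\ge2$ and the limit is a kink, then $r_\nu/\sqrt{|t_\nu|}\to y_*$ along this subsequence.
\item[$(b)$] There is an integer $k\ge1$ such that $u(\cdot,t)$ has exactly $k$ zeros, all simple, for all sufficiently negative $t$.
\item[$(c)$] $\ent[u]\ge k\sigma_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(a)$ Pass to a subsequence such that $u(r_\nu+\cdot\,,t_\nu+\cdot)$ converges to some $U$. Assume that $U(\cdot,0)\not\equiv\pm1$.

If $n=1$, letting $t_0\to\infty$ in \eqref{eq: monotonicity} gives $\iint u_t^2\le\Lambda$. If $n\ge2$, Lemma~\ref{lem: location} gives $r_\nu/\sqrt{|t_\nu|}\to y_*$, so \eqref{eq: dissipation} applies near $r_\nu$. There the coefficients $r/|t|$ and $(n-1)/r$ tend to zero.

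In both cases $U$ is independent of time, solves $U''=W'(U)$ on $\R$, and has finite energy. The constant $\frac12(U')^2-W(U)$ must then vanish, so $U$ is a kink.

$(b)$ Apply $(a)$ at the zeros of $u$. For $t\le-T$ with $T$ large, every zero has $|u_r|\ge\frac12$ and is the center of an approximate kink. The distances between zeros tend to infinity as $t\to-\infty$. Their number is finite, by the energy bound if $n=1$ and by \eqref{eq: dissipation} if $n\ge2$. Each zero moves with bounded speed, and it stays away from $r=0$ if $n\ge2$. So it continues to a curve of zeros over all of $(-\infty,-T]$, and the number of zeros is a constant $k$.

If $k=0$, we may assume $u>0$ for $t\le-T$. Then $(a)$ gives $\inf u(\cdot,t)\to1$ as $t\to-\infty$. Constants in $(0,1)$ are subsolutions, so $u\equiv1$, which was excluded.

$(c)$ As $t\to-\infty$, each of the $k$ approximate kinks contributes at least $\sigma_1-o(1)$ to the energy if $n=1$. If $n\ge2$, each lies at radius $(y_*+o(1))\sqrt{|t|}$ and contributes at least $\sigma_n-o(1)$ to $F_{0,|t|}[e(\cdot,t)]$.
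\end{proof}

We call $k$ the \emph{number of layers} of $u$. We say that $u$ is \emph{positively oriented} if it is positive to the right of its last zero for all sufficiently negative $t$. Exactly one of $u$ and $-u$ is positively oriented.

\section{Proof of main theorem}

\subsection{Finite entropy bounds the number of intersections}
We begin with the quadratic forms that arise as limits of $Q_t$.

\begin{lemma}[the limiting quadratic forms]\label{lem: model}
Let each of $U,\tilde U$ be $\pm1$ or a kink. Put $V=U^2+U\tilde U+\tilde U^2-1$ and $q(f)=\int_\R((f')^2+Vf^2)$. Let $f\in H^1(\R)$ have compact support and vanish wherever $U-\tilde U$ changes sign. Then $q(f)\ge0$. If $f$ also vanishes on $\{U\tilde U\le0\}$, then $q(f)\ge\frac15\int f^2$.
\end{lemma}

\begin{proof}
If $U$ and $\tilde U$ are the same constant, then $V=2$ and there is nothing to prove. Otherwise put $\psi=|U'|$ if $U\equiv\tilde U$, and $\psi=|U-\tilde U|$ if not. Then $\psi''=V\psi$ wherever $\psi>0$.

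The function $\psi$ has a zero only if $U$ and $\tilde U$ are kinks of opposite monotonicity. In that case $U-\tilde U$ has a single, simple zero $r_*$, and $f(r_*)=0$.

Let $D$ be an open interval on which $\psi>0$, such that $f$ vanishes at the finite endpoints of $D$. Integration by parts gives
\begin{equation}\label{eq: ground state}
q_D:=\int_D\big((f')^2+Vf^2\big)=\int_D\psi^2\big((f/\psi)'\big)^2\ge0 .
\end{equation}
There is no boundary term at $r_*$, because $f(r)^2=o(|r-r_*|)$. This proves the first claim.

For the second claim, let $D$ be a component of $\{U\tilde U>0,\ \psi>0\}$. After changing both signs and exchanging the two functions if necessary, $0<U\le\tilde U$ on $D$. Then $U$ is a kink, and after a reflection and a translation $U=H$. There are three cases:
\begin{itemize}
\item $\tilde U=1$ and $D=(0,\infty)$;
\item $\tilde U=H(\cdot+a)$ with $a\ge0$, and $D=(0,\infty)$;
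\item $\tilde U=H(a-\cdot)$ with $a>0$, and $D=(0,a/2)$.
\end{itemize}
In each case $\psi(0)>0$ and $\psi$ is decreasing on $D$. Since $f(0)=0$, \eqref{eq: ground state} gives, for $r\in D$,
\[
|f(r)|=\psi(r)\Big|\int_0^r(f/\psi)'\Big|\le\int_0^r\psi\,|(f/\psi)'|\le\sqrt{r\,q_D}.
\]
Hence $\int_{D\cap(0,2)}f^2\le2q_D$. On $D$ we have $V\ge3H^2-1$, which is at least $-1$ everywhere and at least $1$ for $r\ge2$. Therefore
\[
q_D\ge\int_Df^2-2\int_{D\cap(0,2)}f^2\ge\int_Df^2-4q_D .
\]
Summing over the components $D$ finishes the proof.
\end{proof}

In the next two statements, $u,v\in\cS$ are positively oriented solutions of finite entropy with the same number $k$ of layers, and $w=u-v$.

\begin{lemma}[spectral gap at very negative times]\label{lem: gap}
For every $\delta>0$ there is $T$ such that the following holds for $t\le-T$. Let $f\in H^1(\R^n)$ be continuous, radial if $n\ge2$, and zero at every zero of $w(\cdot,t)$. Then $Q_t(f)\ge-\delta\int f^2$. If $f$ also vanishes on $\{uv(\cdot,t)\le0\}$, then $Q_t(f)\ge(\frac15-\delta)\int f^2$.
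\end{lemma}

\begin{proof}
Choose smooth functions $\chi_j(r)$ with $\sum\chi_j^2=1$ and $\sum(\chi_j')^2\le C/L^2$, each supported in an interval of length $2L$. Then
\[
Q_t(f)\ge\sum_jQ_t(\chi_jf)-\frac{C}{L^2}\int f^2 ,
\]
and each $\chi_jf$ satisfies the same hypotheses as $f$. Since $\delta$ is arbitrary, it suffices to prove the lemma, for each fixed $L$, for functions supported in an interval of length $2L$.

Suppose that one of the two inequalities fails for times $t_\nu\to-\infty$ and functions $f_\nu$ supported in $[r_\nu-L,r_\nu+L]$.

Assume first that $n\ge2$ and that $r_\nu$ is bounded along a subsequence. By Theorem~\ref{thm: rough}, $u$ and $v$ both converge to $(-1)^k$ on bounded sets. So $V\to2$ on the support of $f_\nu$, and both inequalities hold for large $\nu$. This is a contradiction.

Thus $n=1$ or $r_\nu\to\infty$. We translate by $r_\nu$. The volume element, divided by a constant, converges uniformly to $dr$ on $[-L,L]$. By Theorem~\ref{thm: rough}, a subsequence of the translates of $u,v$ converges to functions $U,\tilde U$ as in Lemma~\ref{lem: model}.

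Normalize $f_\nu$ in $L^2$ with respect to this volume element. As $V\ge-1$, the $f_\nu$ are bounded in $H^1$. A subsequence converges weakly and uniformly to some $f$ with $\int f^2=1$. We have $q(f)\le-\delta$ in the first case and $q(f)\le\frac15-\delta$ in the second.

A sign change of $U-\tilde U$ is a limit of zeros of $w$, so $f$ vanishes there. A zero of $U$ or $\tilde U$ is a limit of zeros of $u$ or $v$. So in the second case $f$ vanishes on $\{U\tilde U\le0\}$. Either way, Lemma~\ref{lem: model} is contradicted.
\end{proof}

\begin{proposition}[maximal number of intersections]\label{prop: count}
If $u\ne v$, then $Z(w,t)\le k-1$ for every $t$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop: Sturm} it suffices to bound $S(w,t)$ for every $t$. Suppose that $S(w,t_0)\ge k$. Let $\Omega_i$, $f_i$, $m_i$, for $0\le i\le k$, be given by Lemma~\ref{lem: nodal}. Each $f_i(\cdot,t)$ vanishes at the zeros of $w(\cdot,t)$.

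Fix a very negative time $t$. List the $k$ zeros of $u(\cdot,t)$ and the $k$ zeros of $v(\cdot,t)$ together, with repetitions, as $z_1\le\dots\le z_{2k}$. They are simple zeros, and $uv>0$ to the right of $z_{2k}$. Hence
\[
\{uv(\cdot,t)\le0\}=\bigcup_{j=1}^k\,[z_{2j-1},z_{2j}],
\]
and $uv<0$ in the interior of each of these intervals.

If one of the intervals is a point, then $u=v=0$ there, and every $f_i$ vanishes on it. Otherwise $w\ne0$ on its interior, so the interior meets at most one of the disjoint sets $\Omega_i$. There are $k$ intervals and $k+1$ sets. So at least one $f_i(\cdot,t)$ vanishes on all of $\{uv(\cdot,t)\le0\}$. The index $i$ may depend on $t$.

By \eqref{eq: mass} and Lemma~\ref{lem: gap}, for almost every sufficiently negative $t$,
\[
\frac d{dt}\sum_{i=0}^k\log m_i\le-\frac25+2(k+1)(\delta+\vare^2)\le-\frac15 ,
\]
provided that $\delta$ and $\vare$ were chosen small in terms of $k$. Therefore $\sum_i\log m_i(t)\to+\infty$ as $t\to-\infty$. This is impossible, since $m_i\le4\int_{\R^n}e^{-2\vare|x|}dx$.
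\end{proof}

\subsection{Prescribed values are attained with finite entropy}
The next result is a nonlinear version of Karlin's interpolation by perfect splines \cite{Kar}. The use of an odd map on a sphere of sign patterns goes back to Hobby and Rice \cite{HR}. We need Borsuk's theorem \cite[\S4]{Dei}: a continuous map from a closed $k$-ball to $\R^k$ that is odd and nonzero on the boundary has odd degree at $0$.

\begin{proposition}[interpolation]\label{prop: interpolation}
Let $v\in\cS$ be arbitrary, and let $r_1<\dots<r_k$ lie in the interior of $I$. There is $u\in\cS$ such that
\begin{enumerate}
\item[$(a)$] $u(r_j,0)=v(r_j,0)$ for $j=1,\dots,k$;
\item[$(b)$] $\ent[u]\le k\sigma_n$;
\item[$(c)$] $S(u-\tilde v,t)\le k$ for all $\tilde v\in\cS$ and all $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $v\equiv\pm1$, take $u=v$. So assume that $|v|<1$.

\emph{Initial data.} Identify $\R^k$ with the polynomials in $r$ of degree less than $k$. Write the points of $\mathbb S^k\subset\R^k\times\R$ as $\omega=(p\cos\theta,\sin\theta)$, where $|p|=1$ and $|\theta|\le\pi/2$. Put
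\[
z_\omega(r)=\tan\theta+\int_0^r\operatorname{sign}p(s)\,ds ,
\]
with $z_\omega\equiv\pm\infty$ and $H(z_\omega)\equiv\pm1$ at the two poles. The map $\omega\mapsto H(z_\omega)$ is odd, and it is continuous for locally uniform convergence. Let $\mathbb D\subset\mathbb S^k$ be the closed hemisphere on which the coefficient of $r^{k-1}$ is nonnegative.

Away from the poles, $z_\omega$ consists of at most $k$ affine pieces of slope $\pm1$. For $\omega\in\partial\mathbb D$ there are at most $k-1$ pieces. If $\zeta$ is $1$-Lipschitz, then $z_\omega-\zeta$ is monotone on each piece. Hence, also at the poles,
\begin{equation}\label{eq: zigzag}
H(z_\omega)-H(\zeta)\ \text{ has at most $k$ sign changes, and at most $k-1$ if $\omega\in\partial\mathbb D$.}
\end{equation}
Moreover, $H'(z_\omega)^2$ is bounded by a sum of $k$ functions $H'(r-a_j)^2$. For each of them $F_{x_0,\lambda}\le\sigma_n$. This is clear for $n=1$, and for $n\ge2$ it follows by integrating over the spheres $\{|x|=r\}$.

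Fix $T>0$, and let $u^\omega$ be the flow starting from $H(z_\omega)$ at time $-T$. By Proposition~\ref{prop: monotonicity}$(b)$, its entropy is at most $k\sigma_n$.

\emph{The degree argument.} The map
\[
G:\mathbb S^k\to\R^k,\qquad G(\omega)=\big(u^\omega(r_1,0),\dots,u^\omega(r_k,0)\big),
\]
is continuous and odd. By Proposition~\ref{prop: monotonicity}$(a)$, $v(\cdot,-T)=H(\zeta)$ for a $1$-Lipschitz function $\zeta$. For $s\in[0,1]$, let $v^s$ be the flow starting from $H(s\zeta)$ at time $-T$, and put $b(s)=(v^s(r_j,0))_{j=1}^k$. Then $b$ is continuous, $b(0)=0$ and $v^1=v$.

Let $s<1$ and $\omega\in\partial\mathbb D$. Then $u^\omega\ne v^s$, because $z_\omega$ is infinite or has slope $\pm1$. By \eqref{eq: zigzag} and Proposition~\ref{prop: Sturm}, $Z(u^\omega-v^s,0)\le k-1$. So $G(\omega)\ne b(s)$.

The degree of $G|_{\mathbb D}$ at $b(s)$ is therefore defined and constant for $s\in[0,1)$. It is odd at $s=0$ by Borsuk's theorem. Hence $b(s)\in G(\mathbb D)$ for $s<1$, and by compactness also for $s=1$. Choose $\omega_T\in\mathbb D$ with $G(\omega_T)=b(1)$.

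\emph{The limit.} As $T\to\infty$, a subsequence of the flows $u^{\omega_T}$ converges locally smoothly to some $u\in\cS$. It satisfies $(a)$, and it satisfies $(b)$ by Fatou's lemma.

If $\tilde v\in\cS$, then $\tilde v(\cdot,-T)$ is either $\pm1$ or of the form $H(\tilde\zeta)$ with $\tilde\zeta$ $1$-Lipschitz. By \eqref{eq: zigzag} and Proposition~\ref{prop: Sturm}, $S(u^{\omega_T}-\tilde v,t)\le k$ for $t>-T$. This bound passes to the limit and gives $(c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Given $\mathbf r=(r_1,\dots,r_k)$, apply Proposition~\ref{prop: interpolation} with $v\equiv0$. The resulting solution has finite entropy and vanishes somewhere, so it is nonconstant. It has at most $k$ layers, by part $(c)$ with $\tilde v\equiv0$. It has at least $k$ layers by Proposition~\ref{prop: Sturm}, since it has $k$ zeros at time $0$. After a change of sign if necessary, it is positively oriented; we denote it by $u_{\mathbf r}$. Part $(b)$ and Theorem~\ref{thm: rough}$(c)$ give $\ent[u_{\mathbf r}]=k\sigma_n$.

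Let $u$ be any positively oriented solution of finite entropy with $k$ layers that vanishes at $r_1,\dots,r_k$ at time $0$. Then $Z(u-u_{\mathbf r},0)\ge k$, so $u=u_{\mathbf r}$ by Proposition~\ref{prop: count}.

Finally, let $u\in\cS$ be nonconstant with finite entropy, and let $k$ be its number of layers. At a very negative time it has $k$ zeros in the interior of $I$. By the previous paragraph, $u$ is a time translate of some $\pm u_{\mathbf r}$. Hence $\ent[u]=k\sigma_n$. So having $k$ layers is equivalent to having entropy $k\sigma_n$, and both assertions follow.
\end{proof}

\section{Application: the space of all ancient solutions}

We now prove the three parts of Corollary~\ref{cor: main}.

\begin{theorem}[density]
Every $v\in\cS$ is a locally smooth limit of solutions in $\cS$ with finite entropy.
\end{theorem}

\begin{proof}
Let $X_1\subset X_2\subset\cdots$ be finite sets whose union is dense in the interior of $I$. By Proposition~\ref{prop: interpolation}, there are solutions $u_\nu\in\cS$ of finite entropy with $u_\nu(\cdot,0)=v(\cdot,0)$ on $X_\nu$. Any subsequential limit $u\in\cS$ satisfies $u(\cdot,0)=v(\cdot,0)$. Then $u=v$, by the unique continuation theorem quoted in the proof of Proposition~\ref{prop: Sturm}. Since $\cS$ is compact, $u_\nu\to v$.
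\end{proof}

\begin{theorem}[entropy as an intersection number]
Let $u\in\cS$ and let $k\ge0$ be an integer. If $\ent[u]\le k\sigma_n$, then $Z(u-v,t)\le k$ for all $v\in\cS\setminus\{u\}$ and all $t$. Conversely, if all these differences have at most $k$ distinct zeros at each time, then $\ent[u]\le k\sigma_n$.
\end{theorem}

\begin{proof}
The first claim holds for $u\equiv\pm1$ by the strong maximum principle. Any other $u$ with $\ent[u]\le k\sigma_n$ is a time translate of some $\pm u_{\mathbf r}$ with at most $k$ layers. The class $\cS$ is invariant under time translation and change of sign. So the claim follows from Propositions~\ref{prop: interpolation}$(c)$ and~\ref{prop: Sturm}.

For the converse, Proposition~\ref{prop: interpolation} gives a solution of finite entropy that agrees with $u$ at $k+1$ points at time $0$. By hypothesis it equals $u$, so $u$ has finite entropy. If $u$ is nonconstant, the hypothesis with $v\equiv0$ shows that $u$ has at most $k$ layers. Theorem~\ref{thm: main} concludes the proof.
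\end{proof}

\begin{theorem}[moduli space]
For $k\geq 1$, let $\cM_k$ be the set of positively oriented solutions with entropy $k\sigma_n$. Then $\cM_k$ is open in $\cM_k\cup(-\cM_k)$ and homeomorphic to $\R^k$.
\end{theorem}

\begin{proof}
Suppose that $u$ has $k$ layers and $S(u,t_0)=k$. By Proposition~\ref{prop: Sturm}, at every time $t\le t_0$ it has exactly $k$ zeros, all simple and in the interior of $I$. These zeros move continuously. So the orientation of $u$ is the sign of $u(\cdot,t_0)$ to the right of its last zero.

It follows that the sets
\[
\cM_k^j=\{u\in\cM_k:S(u,-j)=k\},\qquad j=0,1,2,\dots,
\]
are open in $\cM_k\cup(-\cM_k)$. They increase with $j$, exhaust $\cM_k$, and are time translates of one another.

By Theorem~\ref{thm: main}, the map sending $u\in\cM_k^0$ to its ordered zeros at time $0$ is a bijection onto the open convex set of all admissible $\mathbf r$. It is continuous, because the $k$ sign changes persist under perturbation and account for all the zeros.

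If $\mathbf r^\nu\to\mathbf r$ in this set, any subsequential limit of $u_{\mathbf r^\nu}$ has entropy at most $k\sigma_n$ and vanishes at $\mathbf r$ at time $0$. So it has exactly $k$ layers and equals $\pm u_{\mathbf r}$. The sign is $+$, since the limit is nonnegative to the right of $r_k$ at time $0$. Thus the inverse map is continuous, and each $\cM_k^j$ is homeomorphic to $\R^k$.

By Brown's theorem \cite{Bro}, an increasing union of open subsets homeomorphic to $\R^k$ is homeomorphic to $\R^k$.
\end{proof}

\appendix
\section{The gradient estimate and the monotonicity formula}

We prove Proposition~\ref{prop: monotonicity}, following Modica \cite{Mod}, Banerjee--Garofalo \cite{BG} and Ilmanen \cite{Ilm}. Suppose that $u$ is ancient, or that it starts at time $t_1$ from a smooth function with bounded derivatives and $P\le0$.

A direct computation gives
\[
(\partial_t-\Delta)P=W'(u)^2-|\nabla^2u|^2,\qquad \nabla^2u\,\nabla u=\nabla P+W'(u)\nabla u .
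\]
On $\{P>0\}$ we have $\nabla u\ne0$, and hence
\[
(\partial_t-\Delta)P\le-2W'(u)\,\frac{\nabla u\cdot\nabla P}{|\nabla u|^2}.
\]
Suppose that $M=\sup P>0$, where the supremum is over all times in the ancient case and over a bounded interval $[t_1,t_2]$ otherwise. Translate along a maximizing sequence, in space and time in the first case and in space in the second. A limit flow attains the value $M$ at a time which is not initial. By the strong maximum principle, $P\equiv M$ at that time. Then $|\nabla u|^2\ge2M$ on all of $\R^n$, which is impossible for a bounded function. Thus $P\le0$.

Next, we have the identities
\[
e_t=\operatorname{div}(u_t\nabla u)-u_t^2,\qquad\operatorname{div}(\nabla u\otimes\nabla u-e\,\mathrm{Id})=u_t\nabla u .
\]
Integrating by parts and completing the square, we obtain
\begin{align*}
\frac d{dt}\int e\,\Phi={}&-\int\Big(u_t+\frac{\nabla u\cdot\nabla\Phi}{\Phi}\Big)^2\Phi\\
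&+\int\Big(e\,(\Phi_t+\Delta\Phi)-\nabla^2\Phi(\nabla u,\nabla u)+\frac{(\nabla u\cdot\nabla\Phi)^2}{\Phi}\Big).
\end{align*}
The last integrand equals $(|\nabla u|^2-e)\Phi/(2(t_0-t))=P\Phi/(2(t_0-t))$. This proves \eqref{eq: monotonicity}, and with it part $(a)$.

For part $(b)$, let $z_\vare$ be a mollification of $z$ at scale $\vare$. Then $|\nabla z_\vare|\le1$ and $|z_\vare-z|\le\vare$. So $H(z_\vare)$ has $P\le0$. Since $|H''|\le\sqrt2H'$, its energy density is at most
\[
H'(z_\vare)^2\le \exp(2\sqrt2\,\vare)\,H'(z)^2 .
\]
Apply \eqref{eq: monotonicity} with $t_0=t+\lambda$ to the flow starting from $H(z_\vare)$, and let $\vare\to0$.

\begin{thebibliography}{99}

\bibitem{Ang86} S.~Angenent, \emph{The Morse--Smale property for a semilinear parabolic equation}, J. Differential Equations \textbf{62} (1986), 427--442.

\bibitem{Ang88} S.~Angenent, \emph{The zero set of a solution of a parabolic equation}, J. Reine Angew. Math. \textbf{390} (1988), 79--96.

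\bibitem{BG} A.~Banerjee and N.~Garofalo, \emph{Modica type gradient estimates for reaction-diffusion equations}, Geometric Methods in PDE's, Springer INdAM Ser. 13, Springer, 2015.

\bibitem{Bro} M.~Brown, \emph{The monotone union of open $n$-cells is an open $n$-cell}, Proc. Amer. Math. Soc. \textbf{12} (1961), 812--814.

\bibitem{BF} P.~Brunovsk\'y and B.~Fiedler, \emph{Numbers of zeros on invariant manifolds in reaction-diffusion equations}, Nonlinear Anal. \textbf{10} (1986), 179--193.

\bibitem{CP} J.~Carr and R.~Pego, \emph{Invariant manifolds for metastable patterns in $u_t=\varepsilon^2u_{xx}-f(u)$}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{116} (1990), 133--160.

\bibitem{CGN} X.~Chen, J.-S.~Guo and H.~Ninomiya, \emph{Entire solutions of reaction-diffusion equations with balanced bistable nonlinearities}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{136} (2006), 1207--1237.

\bibitem{CSSZ24} K.~Choi, D.-H.~Seo, W.-B.~Su and K.-W.~Zhao, \emph{Uniqueness of tangent flows at infinity for finite-entropy shortening curves}, arXiv preprint, 2024.

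\bibitem{CSSZ26} K.~Choi, D.-H.~Seo, W.-B.~Su and K.-W.~Zhao, \emph{Classification of ancient finite-entropy curve shortening flows}, arXiv:2603.09112.

\bibitem{CM} T.~H.~Colding and W.~P.~Minicozzi II, \emph{Generic mean curvature flow I: generic singularities}, Ann. of Math. (2) \textbf{175} (2012), 755--833.

\bibitem{Dei} K.~Deimling, \emph{Nonlinear Functional Analysis}, Springer, 1985.

\bibitem{DG1} M.~del Pino and K.~T.~Gkikas, \emph{Ancient multiple-layer solutions to the Allen--Cahn equation}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{148} (2018), 1165--1199.

\bibitem{DG2} M.~del Pino and K.~T.~Gkikas, \emph{Ancient shrinking spherical interfaces in the Allen--Cahn flow}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{35} (2018), 187--215.

\bibitem{FH} G.~Fusco and J.~K.~Hale, \emph{Slow-motion manifolds, dormant instability, and singular perturbations}, J. Dynam. Differential Equations \textbf{1} (1989), 75--94.

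\bibitem{HN} F.~Hamel and N.~Nadirashvili, \emph{Travelling fronts and entire solutions of the Fisher--KPP equation in $\mathbb R^N$}, Arch. Ration. Mech. Anal. \textbf{157} (2001), 91--163.

\bibitem{Hen} D.~Henry, \emph{Some infinite-dimensional Morse--Smale systems defined by parabolic partial differential equations}, J. Differential Equations \textbf{59} (1985), 165--205.

\bibitem{HR} C.~R.~Hobby and J.~R.~Rice, \emph{A moment problem in $L_1$ approximation}, Proc. Amer. Math. Soc. \textbf{16} (1965), 665--670.

\bibitem{Ilm} T.~Ilmanen, \emph{Convergence of the Allen--Cahn equation to Brakke's motion by mean curvature}, J. Differential Geom. \textbf{38} (1993), 417--461.

\bibitem{JL} J.~Jendrej and A.~Lawrie, \emph{Classification of kink clusters for scalar fields in dimension $1+1$}, arXiv preprint, 2024.

\bibitem{Kar} S.~Karlin, \emph{Some variational problems on certain Sobolev spaces and perfect splines}, Bull. Amer. Math. Soc. \textbf{79} (1973), 124--128.

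\bibitem{Mod} L.~Modica, \emph{A gradient bound and a Liouville theorem for nonlinear Poisson equations}, Comm. Pure Appl. Math. \textbf{38} (1985), 679--684.

\bibitem{Poon} C.-C.~Poon, \emph{Unique continuation for parabolic equations}, Comm. Partial Differential Equations \textbf{21} (1996), 521--539.

\bibitem{SZ} W.-B.~Su and K.-W.~Zhao, \emph{On bounds of entropy and total curvature for ancient curve shortening flows}, arXiv preprint, October 2024.

\bibitem{Sun} A.~Sun, \emph{On the entropy of parabolic Allen--Cahn equation}, Interfaces Free Bound. \textbf{23} (2021), 421--432.

\end{thebibliography}

\end{document}
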